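\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\Large On the theorem of Cohn and Krein for symmetric polynomials}

\vspace{5mm}

{\small Claude. Autonomous unpublished manuscript}
\end{center}

\section*{Introduction}

Let
\begin{equation*}
g(x)=a_0+a_1x+\ldots+a_nx^n=a_n(x-\alpha_1)\cdots(x-\alpha_n)\qquad(a_n\neq0)
\end{equation*}
be a \emph{symmetric} (or self-inversive) polynomial, that is, let $a_k=\overline{a}_{n-k}$ for all $k$. We put
\begin{equation*}
g_{\delta}(x)=\frac n2\,g(x)-xg'(x),\qquad \alpha^{*}=1/\overline{\alpha}.
\end{equation*}
Symmetry means that $g(x)=\overline{a}_n\prod_j(1-\overline{\alpha}_jx)$. Hence the roots are non-zero, and
$\alpha\mapsto\alpha^{*}$ permutes them and preserves their multiplicities. Roots are counted with
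multiplicity unless they are called distinct.

The following result goes back to 1922~\cite{Cohn}.

\vspace{2mm}
\textbf{Cohn's Theorem.} \textit{A non-constant symmetric polynomial and its derivative have equally many roots in the
region $|x|>1$.}
\vspace{2mm}

Krein~\cite[Theorem~3]{Krein} showed that $g'$ may be replaced here by $g_{\delta}-zg$ for any $z$ with $\Re z>0$.
The value $z=n/2$ gives $-xg'$, and so Cohn's theorem. Krein's theorem is the subject of this note.

Cohn argued by Rouch\'e's theorem and continuity. Krein's proof is algebraic. He finds the signature of a Toeplitz
form, transforms it into a second form, identifies the latter with the Schur--Cohn form of $g_\delta-zg$, and applies
the Schur--Cohn theorem in the version that allows a kernel. Simplified proofs of Cohn's theorem were later given by
Bonsall and Marden~\cite{BM1} and by Ancochea~\cite{Ancochea}; see also \cite[\S45]{Marden} and the extension to
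rational functions in~\cite{BM2}.

For an analytic proof the whole difficulty lies in the roots of $g$ on the circle $|x|=1$, possibly multiple, since
they are poles of $g'/g$ on the natural contour. The usual remedies are to follow each such root under a perturbation,
to indent the contour around it, or to divide by a common factor and count crossings. We shall see that none of this
is needed. The contribution of these roots to $\Re(g_\delta/g)$ has the favourable sign in the \emph{entire} region
$|x|>1$, so on a slightly larger circle it can simply be dropped.

Section~\ref{section.1} contains the resulting proof of Krein's theorem, complete in itself. It consists of one
formula and one application of the argument principle. Section~\ref{section.2} is for the reader who, like Krein,
wants a proof by algebra alone. It uses one Hermitian form instead of three, and does not use the Schur--Cohn theorem.
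Section~\ref{section.3} treats real polynomials and ends with the sources of the ideas.

\section{ }\label{section.1}

We use the argument principle in the following form. \emph{If two polynomials have no roots on a simple closed
contour, and the values of their quotient on it lie in an open half-plane bounded by a line through the origin, then
they have equally many roots inside the contour.}

Let $f=g_\delta-zg$ and $R=-f/g$. Since $g'/g=\sum_j1/(x-\alpha_j)$, we have
\begin{equation}\label{R}
R(x)=z+\frac12\sum_{j=1}^{n}\frac{x+\alpha_j}{x-\alpha_j},\qquad\qquad
\Re R(x)=\Re z+\frac12\sum_{j=1}^{n}\frac{|x|^2-|\alpha_j|^2}{|x-\alpha_j|^2}.
\end{equation}

\begin{theorem}[Krein]\label{Theorem.1}
Let $g$ be symmetric and $\Re z>0$. Then the number of roots of $f=g_\delta-zg$ in $|x|>1$ equals the number of roots
of $g$ in $|x|>1$, and hence also the number of roots of $g$ in $|x|<1$.
\end{theorem}

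\begin{proof}
The polynomial $f$ has degree $n$, its leading coefficient being $-(z+n/2)a_n$.

In the second sum in~\eqref{R}, the terms with $|\alpha_j|=1$ are positive for $|x|>1$. The other terms are continuous
near the circle $|x|=1$, and on this circle they cancel in pairs $\alpha,\alpha^{*}$, because there
\begin{equation*}
\frac{1-|\alpha^{*}|^2}{|x-\alpha^{*}|^2}=\frac{|\alpha|^2-1}{|\overline{\alpha}x-1|^2}
=-\frac{1-|\alpha|^2}{|x-\alpha|^2}.
\end{equation*}
So their sum tends to zero uniformly as $|x|\to1$. Since $\Re z>0$, it follows that $\Re R>0$ on the circle $|x|=r$
for every $r>1$ close enough to $1$. Take such an $r$ for which $fg$ has no roots in $1<|x|\leqslant r$. By the
argument principle, $f$ and $g$ have equally many roots in $|x|<r$, that is, in $|x|\leqslant1$. Having the same
degree, they also have equally many roots in $|x|>1$.
\end{proof}

\noindent\textit{Remark.} Krein's companion statement for $\Re z<0$ comes from taking $r<1$ instead. The terms with
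$|\alpha_j|=1$ are then negative, so $\Re R<0$ on $|x|=r$ for all $r<1$ close enough to $1$. Thus \textit{for
$\Re z<0$ the polynomials $f$ and $g$ have equally many roots in $|x|<1$.}

\section{ }\label{section.2}

In this section $\alpha$ runs over the \emph{distinct} roots of $g$. Let $N$ be their number, let $q$ be the number of
those in $|x|>1$, and let $m_\alpha$ be the multiplicity of $\alpha$. On the $N$-dimensional space $V$ of vectors
$v=(v_\alpha)$ consider the Hermitian form
\begin{equation*}
\mathfrak{Q}(v)=\sum_{\alpha}m_\alpha v_\alpha\overline{v}_{\alpha^{*}}.
\end{equation*}
A root on the unit circle contributes one positive square, and a pair $\alpha\neq\alpha^{*}$ contributes
$\frac12m_\alpha\bigl(|v_\alpha+v_{\alpha^{*}}|^2-|v_\alpha-v_{\alpha^{*}}|^2\bigr)$. So $\mathfrak{Q}$ has $N-q$
positive and $q$ negative squares.

For $\Re z>0$ define a linear functional $\ell$ and an operator $B$ on $V$ by
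\begin{equation*}
\Bigl(z+\frac n2\Bigr)\ell(v)=\sum_\alpha m_\alpha v_\alpha,\qquad (Bv)_\alpha=\alpha\bigl(v_\alpha-\ell(v)\bigr).
\end{equation*}
Using $\alpha\overline{\alpha^{*}}=1$, $m_{\alpha^{*}}=m_\alpha$ and $\sum m_\alpha=n$, we get
\begin{equation}\label{contraction}
\mathfrak{Q}(v)-\mathfrak{Q}(Bv)=\Bigl[\Bigl(z+\frac n2\Bigr)+\Bigl(\overline{z}+\frac n2\Bigr)-n\Bigr]|\ell(v)|^2
=2\Re z\,|\ell(v)|^2\geqslant0.
\end{equation}
Since $B$ differs from a diagonal matrix by a matrix of rank one,
\begin{equation}\label{det}
\det(xI-B)=\Bigl(1+\frac1{z+n/2}\sum_\alpha\frac{m_\alpha\alpha}{x-\alpha}\Bigr)\prod_\alpha(x-\alpha)
=\frac{R(x)}{z+n/2}\prod_\alpha(x-\alpha).
\end{equation}

\begin{proof}[Algebraic proof of Theorem~\ref{Theorem.1}]
The poles of $R=-f/g$ are the points $\alpha$, and they are simple. So $R$ has $q$ poles in $|x|>1$, and we must show
that it has $q$ zeros there. By~\eqref{det}, the zeros of $R$ are the eigenvalues of $B$, with the same
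multiplicities. None lies on the unit circle, since there the second sum in~\eqref{R} vanishes away from the poles.
Hence $V=V_{+}\oplus V_{-}$, where $V_{+}$ and $V_{-}$ are the sums of the generalized eigenspaces of $B$ for the
eigenvalues inside and outside the circle, respectively.

Expanding the left-hand side shows that for every $\lambda\in\mathbb{C}$ and $v\in V$
\begin{equation}\label{Moebius}
\mathfrak{Q}\bigl((I-\overline{\lambda}B)v\bigr)-\mathfrak{Q}\bigl((B-\lambda I)v\bigr)
=(1-|\lambda|^2)\bigl(\mathfrak{Q}(v)-\mathfrak{Q}(Bv)\bigr).
\end{equation}
Let $\lambda_1,\ldots,\lambda_k$ be the eigenvalues of $B$ on $V_{+}$, listed with multiplicity. By
\eqref{contraction} and~\eqref{Moebius}, exchanging the commuting factors one at a time gives
\begin{equation*}
\mathfrak{Q}\Bigl(\prod_i(I-\overline{\lambda}_iB)v\Bigr)\geqslant
\mathfrak{Q}\Bigl(\prod_i(B-\lambda_iI)v\Bigr)=\mathfrak{Q}(0)=0\qquad(v\in V_{+}).
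\end{equation*}
The product on the left maps $V_{+}$ onto itself, because $\overline{\lambda}_i\lambda_j\neq1$. Thus
$\mathfrak{Q}\geqslant0$ on $V_{+}$. For the eigenvalues on $V_{-}$ the factor $1-|\lambda|^2$ is negative, and the
same argument gives $\mathfrak{Q}\leqslant0$ on $V_{-}$. The signature of $\mathfrak{Q}$ now forces
$\dim V_{+}\leqslant N-q$ and $\dim V_{-}\leqslant q$. These dimensions add up to $N$, so $\dim V_{-}=q$.
\end{proof}

\noindent\textit{Remark.} Theorems~1 and~2 of~\cite{Krein} were not used, but they can be read off from
$\mathfrak{Q}$. They say that two forms in $x_0,\ldots,x_{n-1}$ have $N-q$ positive and $q$ negative squares. The
first is $\sum s_{i-k}x_i\overline{x}_k$, where $s_k=\sum m_\alpha\alpha^k$. As Krein observed, it equals
$\mathfrak{Q}(v)$ with $v_\alpha=\sum_i x_i\alpha^i$. The second arises on replacing $x^iy^k$ by $x_i\overline{x}_k$ in
\begin{equation*}
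\frac{g(x)\overline{g}_\delta(y)+g_\delta(x)\overline{g}(y)}{1-xy}
=\sum_\alpha m_\alpha\,\frac{g(x)}{x-\alpha}\cdot\frac{\overline{g}(y)}{y-\overline{\alpha^{*}}}.
\end{equation*}
Here a bar over a polynomial conjugates its coefficients, and the identity follows from~\eqref{R} with $z=0$. So this
form equals $\mathfrak{Q}(v)$ with $v_\alpha$ obtained from $g(x)/(x-\alpha)$ on replacing $x^i$ by $x_i$. In both
cases the $N$ linear forms $v_\alpha$ are independent, which gives the two theorems.

\section{ }\label{section.3}

The method of Section~\ref{section.1} also gives the counterpart for real polynomials, which is Proposition~III
of~\cite{Krein}. Instead of enlarging the circle, we raise the real axis.

\begin{theorem}\label{Theorem.2}
Let $p\neq0$ be a real polynomial and $\Im z>0$. Then $p'-zp$ and $p$ have equally many roots in the half-plane
$\Im x>0$.
\end{theorem}

\begin{proof}
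Let $\beta_j$ be the roots of $p$, and put $S=z-p'/p$. Then
\begin{equation*}
\Im S(x)=\Im z+\sum_j\frac{\Im x-\Im\beta_j}{|x-\beta_j|^2}.
\end{equation*}
Since $S(\infty)=z$, we can fix $\rho$ so that $\Im S>0$ on $|x|=\rho$ and all roots of both polynomials lie in
$|x|<\rho$. The terms with real $\beta_j$ are positive for $\Im x>0$. The others are continuous near the segment
$[-\rho,\rho]$ and cancel on it in conjugate pairs. So for all small $\varepsilon>0$ we have $\Im S>0$ on the boundary
of the region $|x|<\rho$, $\Im x>\varepsilon$, and this region contains every root of either polynomial with
$\Im x>0$. The argument principle finishes the proof.
\end{proof}

\vspace{3mm}

\textit{Remarks on sources.} Both theorems are Krein's; only the proofs are offered here. Reading off signs from the
partial fractions of $g'/g$ is the idea of the Gauss--Lucas theorem, and the pairing of symmetric roots is that of
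Jensen's theorem and of Walsh's work on it (see~\cite{Marden}). The nearest earlier work is
\cite{BM1,Ancochea,BM2}. Levinson and Montgomery~\cite{LM} compare the zeros of $\zeta$ and $\zeta'$ by the same
mechanism, a logarithmic derivative whose real part keeps its sign on a contour, and they indent the contour at the
zeros on the line of symmetry. The simplification in Section~\ref{section.1} is that such zeros need no local study
at all. As I recall them, the earlier analytic proofs of Cohn's theorem do treat these zeros separately. I have not
been able to recheck their full texts, however, and cannot exclude that so simple a choice of contour has been made
before.

In Section~\ref{section.2}, the form $\mathfrak{Q}$ and its signature come from Krein's proof of his Theorem~1; he
notes that Herglotz had already proved that theorem. Critical points appear as eigenvalues of a rank-one perturbation
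of a diagonal matrix in Cheung and Ng~\cite{CN}. The identity~\eqref{Moebius} is standard in the theory of
contractions, and the dimension count is the usual one for inertia theorems (compare~\cite{OS}). I do not know of an
earlier application of the identity~\eqref{contraction} to the theorem of Cohn and Krein.

\end{document}
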